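\documentclass{article}
\usepackage{amsmath}

\title{Reflexive Simplices with Unimodular Triangulations:
Failure of Log-Concavity on Long Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\QED{ Q.E.D. \par \bigbreak}
\def\CC{{\bf C}}
\def\ZZ{{\bf Z}}
\def\RR{{\bf R}}
\def\QQ{{\bf Q}}
\def\NN{{\bf N}_0}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\maketitle

{\it Abstract}\/:
We show that the log-concavity conjectures of Ehrhart theory are false
for simplices.
There are reflexive simplices with regular unimodular triangulations
whose Ehrhart functions and $h^*$-vectors are strictly log-convex
at arbitrarily many consecutive indices.
Without reflexivity, the $h^*$-vector can fail to be log-concave
in dimension $11$.
The unimodality question for simplices remains open.

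\section{Introduction}

Let $P \subset \RR^d$ be a $d$-dimensional lattice polytope.
The function $E(k) = |kP \cap \ZZ^d|$ is called the
{\it Ehrhart function} of $P$, and the sequence
$(h_0, \ldots, h_d)$ defined by
\begin{equation} \label{eq:hstar}
 \sum_{k \geq 0} E(k) t^k
 = \frac{h_0 + h_1 t + \cdots + h_d t^d}{(1-t)^{d+1}}
\end{equation}
is called the $h^*$-{\it vector} of $P$.
We say that $P$ has the {\it integer decomposition property} (IDP)
if, for every $k \geq 1$, each lattice point of $kP$ is a sum of $k$
lattice points of $P$.
This holds whenever $P$ has a unimodular triangulation.
We call $P$ {\it reflexive} if it has an interior lattice point at
lattice distance one from every facet.
The toric ring of a reflexive IDP polytope is a standard graded
Gorenstein domain with Hilbert function $E$.

A sequence $(u_k)$ of nonnegative numbers is {\it log-concave} if
$u_{k-1}u_{k+1} \leq u_k^2$ for all $k \geq 1$.
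It is {\it strictly log-convex at} $k$ if $u_{k-1}u_{k+1} > u_k^2$.
We are concerned with the following assertions on an IDP polytope $P$.
\begin{enumerate}
\item[(A)] The $h^*$-vector of $P$ is log-concave.
\item[(B)] If $P$ is reflexive, then its $h^*$-vector is log-concave.
\item[(C)] The sequence $E(0), E(1), E(2), \ldots$ is log-concave.
\end{enumerate}
Assertions (A) and (B) are toric cases of conjectures of
Stanley \cite[Conjecture 4]{stanley} and
Brenti \cite[Conjecture 5.2]{brenti} on graded domains.
Assertion (C) is a conjecture of Ferroni and Higashitani
\cite[Conjecture 1.2]{fh}.

Hofscheier, Kurylenko, and Nill \cite{hkn} found counterexamples to (A).
Ferroni \cite{ferroni} used Cayley sums of rectangular prisms to disprove
(C), Brenti's conjecture, and the unimodality of the $h^*$-vectors of
IDP polytopes.
His polytopes have many more vertices than a simplex.
On the positive side, Leake and Mohammadi Yekta \cite{ly} proved (C)
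for polytopes defined by unimodular matrices.

Simplices have long been a test case for these conjectures
(see, e.g., \cite{bds}).
The $h^*$-vector of a simplex counts the elements of a finite abelian
group by height, and the IDP is a strong condition on that group.
Savage and Visontai \cite{sv} proved that the $h^*$-polynomials of
lecture hall simplices are real-rooted, which implies (A).
Liu and Zhang \cite{lz} proved unimodality for IDP simplices of prime
normalized volume.
We know of no simplex in the literature that violates (A), (B), or (C).

We decide all three assertions for simplices.
In Theorems \ref{th:simplex} and \ref{th:count}, we construct simplices
with regular unimodular triangulations and count their lattice points.
Theorem \ref{th:small} gives a counterexample to (A) of dimension $11$
and a counterexample to (C) of dimension $15$.
Our main result is Theorem \ref{th:main}.
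It gives reflexive simplices for which both sequences are strictly
log-convex at arbitrarily many consecutive indices, by an arbitrarily
large factor.
Each failure exhibited in \cite{ferroni} is at a single index, and we
know of no earlier example with such long intervals, even among all
IDP polytopes.

Two of our techniques come from \cite{ferroni}.
One is to obtain counterexamples from the chimney construction of
\cite{hpps}.
The other is to let the dimension grow and compare the exponential
growth rates of the values $E(k)$.
What is new is a choice of base and of height functions for which the
chimneys remain simplices, and the analysis of the growth rate,
which turns out to be a maximum of affine functions of $k$.

We do not settle whether every IDP simplex has a unimodal $h^*$-vector.
Our reflexive examples are unimodal by the theorem of Bruns and R\"omer
\cite{br} on Gorenstein polytopes with regular unimodular triangulations.
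They show that the conclusion of that theorem cannot be strengthened to
log-concavity for simplices.

\section{A Family of Simplices} \label{sec:family}

Put $\NN = \{0,1,2,\ldots\}$.
We fix positive integers $p, q, a, c$ with $p < q$.
Let $v_1, \ldots, v_{q-1}$ be the unit vectors of $\RR^{q-1}$, let
$v_q = -(v_1 + \cdots + v_{q-1})$, and let $T$ be the convex hull of
$v_1, \ldots, v_q$.
For $x \in \RR^{q-1}$ and $k \in \RR$, set
$$
 \ell_q(x,k) = k - \sum_{i=1}^{q-1} x_i, \qquad
 \ell_i(x,k) = \ell_q(x,k) + q x_i \quad (1 \leq i < q).
$$
The value $\ell_i(v_j,1)$ is $q$ if $i=j$ and is $0$ otherwise.
Hence $kT$ is defined by the inequalities $\ell_i(x,k) \geq 0$.

We denote the coordinates of $\RR^{pc}$ by $y_{is}$ and its unit vectors
by $e_{is}$, where $1 \leq i \leq p$ and $1 \leq s \leq c$.
Define
$$
 \Delta(q,p;a,c) = \Big\{ (x,y) \in T \times \RR^{pc} \, : \,
  y_{is} \geq 0, \ \sum_{s=1}^c y_{is} \leq a \ell_i(x,1)
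  \ \ (1 \leq i \leq p) \Big\}.
$$
This polytope has dimension $d = q-1+pc$.

The next lemma is part of \cite[Theorem 2.8]{hpps}.
We recall its short proof.

\begin{lemma} \label{lem:chimney}
Let $P \subset \RR^n$ be an $n$-dimensional lattice polytope with a
regular unimodular triangulation.
Let $u \neq 0$ be an affine function with integer coefficients that is
nonnegative on $P$.
Then the chimney
$P' = \{ (z,y) \, : \, z \in P, \ 0 \leq y \leq u(z) \}$
has a regular unimodular triangulation.
\end{lemma}

{\it Proof}\/.
The inverse images of the simplices of the given triangulation form a
regular subdivision of $P'$ into lattice polytopes.
Add to its height function a small multiple of a generic strictly convex
function.
We obtain a regular triangulation that refines the subdivision and has
every lattice point of $P'$ as a vertex.

The $n+2$ vertices of a maximal simplex $\sigma$ project onto the $n+1$
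vertices of a unimodular simplex in $P$.
Two of them therefore have the same image.
The edge joining these two contains no other lattice point, so they
differ by the last unit vector.
Hence $\sigma$ is unimodular.
\QED

\begin{theorem} \label{th:simplex}
The polytope $\Delta(q,p;a,c)$ is a lattice simplex with the vertices
$$
 (v_i, 0) \quad (1 \leq i \leq q), \qquad
 (v_i, aq\, e_{is}) \quad (1 \leq i \leq p, \ 1 \leq s \leq c).
$$
It has a regular unimodular triangulation.
If $a = c+1$, then it is reflexive.
\end{theorem}

{\it Proof}\/.
Consider the $pc + p + (q-p) = d+1$ affine functions
\begin{equation} \label{eq:facets}
 y_{is}, \qquad
 a\ell_i(x,1) - \sum_{s=1}^c y_{is} \quad (i \leq p), \qquad
 \ell_i(x,1) \quad (i > p).
\end{equation}
Their nonnegativity defines the polytope, because it implies
$\ell_i(x,1) \geq 0$ for $i \leq p$ as well.
Each function is positive at exactly one of the $d+1$ listed points and
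vanishes at the others, and different functions give different points.
Thus they are positive multiples of the barycentric coordinates of a
simplex with these vertices.

Joining the origin to the facets of $T$ gives a regular unimodular
triangulation of $T$.
Now adjoin the coordinates $y_{is}$ one at a time in lexicographic order.
Each step is a chimney with
$u = a\ell_i(x,1) - \sum_{s' < s} y_{is'}$,
so Lemma \ref{lem:chimney} gives the triangulation.

If $a = c+1$, then all functions (\ref{eq:facets}) take the value $1$ at
the lattice point $x = 0$, $y = (1, \ldots, 1)$.
Since they have integer coefficients, the simplex is reflexive.
\QED

\begin{theorem} \label{th:count}
The Ehrhart function of $\Delta(q,p;a,c)$ is
\begin{equation} \label{eq:E}
 E(k) = \sum_{j=0}^{q-1} \
 \sum_{\substack{m \in \NN^q \\ m_1 + \cdots + m_q = k-j}} \
 \prod_{i=1}^p \binom{a(qm_i+j)+c}{c}.
\end{equation}
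Its $h^*$-vector is given by
$\sum_k h_k t^k = \sum_{j=0}^{q-1} t^j H_j(t)^p$, where
$$
 H_j(t) = (1-t)^{c+1} \sum_{m \geq 0} \binom{a(qm+j)+c}{c} t^m .
$$
\end{theorem}

{\it Proof}\/.
Let $x$ be a lattice point of $kT$.
The numbers $\ell_i(x,k)$ are nonnegative integers, they are congruent to
one another modulo $q$, and their sum is $qk$.
Hence there are unique $j \in \{0, \ldots, q-1\}$ and $m \in \NN^q$
such that
$$
 \ell_i(x,k) = qm_i + j \quad (1 \leq i \leq q), \qquad
 j + m_1 + \cdots + m_q = k .
$$
Conversely, each such pair $(j,m)$ comes from exactly one lattice point,
namely $x_i = m_i - m_q$.
For a fixed $x$ and a fixed $i \leq p$, the vector
$(y_{i1}, \ldots, y_{ic})$ runs over the elements of $\NN^c$ with sum at
most $a(qm_i+j)$.
This proves (\ref{eq:E}).

Multiply (\ref{eq:E}) by $t^k$ and sum over $k$.
The terms with a given $j$ contribute
$$
 t^j \left( \frac{H_j(t)}{(1-t)^{c+1}} \right)^p \frac{1}{(1-t)^{q-p}}
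 = \frac{t^j H_j(t)^p}{(1-t)^{d+1}},
$$
which gives the second formula.
\QED

\begin{remark} \rm
Let $c=1$.
The part of $\Delta(q,p;a,1)$ lying over the convex hull of
$0, v_1, \ldots, v_p$ is the Cayley sum denoted by
${\cal C}(A_{\alpha,\beta})$ in \cite{ferroni}, with $\alpha = a$ and
$\beta = aq$.
It has $2^p$ vertices over the origin.
Once the base is enlarged to $T$, these points are no longer vertices.
\end{remark}

\section{Simplices of Small Dimension} \label{sec:small}

We first take $p=3$ and $c=1$, and let $a$ grow.

\begin{theorem} \label{th:small}
Let $q \geq 9$.
For all sufficiently large $a$, the $(q+2)$-dimensional simplex
$\Delta(q,3;a,1)$ satisfies $h_1 h_3 > h_2^2$.
For all sufficiently large $a$, the $15$-dimensional simplex
$\Delta(13,3;a,1)$ satisfies $E(1)E(3) > E(2)^2$.
\end{theorem}

{\it Proof}\/.
For $c=1$ we have $H_j(t) = (aj+1) + (a(q-j)-1)t$.
By Theorem \ref{th:count},
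\begin{eqnarray*}
 h_1 &=& 3(aq-1) + (a+1)^3, \\
 h_2 &=& 3(aq-1)^2 + 3(a+1)^2(aq-a-1) + (2a+1)^3, \\
 h_3 &=& (aq-1)^3 + 3(a+1)(aq-a-1)^2 \\
     & & {} + 3(2a+1)^2(aq-2a-1) + (3a+1)^3 .
\end{eqnarray*}
These are cubic polynomials in $a$ with the leading coefficients
$$
 1, \qquad 3q+5, \qquad q^3+3q^2+6q+6 .
$$
The coefficient of $a^6$ in $h_1h_3 - h_2^2$ is therefore
$$
 q^3 - 6q^2 - 24q - 19 = (q-9)(q^2+3q+3) + 8,
$$
which is positive for $q \geq 9$.

For $q=13$, the three leading coefficients are $1$, $44$, and $2788$.
Since $d+1 = 16$, it follows from (\ref{eq:hstar}) that the leading
coefficients of $E(1)$, $E(2)$, and $E(3)$ are
$$
 1, \qquad 44+16 = 60, \qquad 2788 + 16 \cdot 44 + 136 = 3628 .
$$
The inequality $3628 > 60^2$ proves the second claim.
\QED

\begin{example} \rm
For the $11$-dimensional simplex $\Delta(9,3;a,1)$, we have
$$
 h_1 = a^3+3a^2+30a-2, \quad
 h_2 = 32a^3+300a^2-30a+1, \quad
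 h_3 = 1032a^3 .
$$
Hence
$$
 h_1h_3 - h_2^2
 = a^4(8a^2 - 16104a - 57120) + 15872a^3 - 1500a^2 + 60a - 1,
$$
and this is positive for $a \geq 2100$.
\end{example}

\section{Growth Rates for Reflexive Simplices} \label{sec:growth}

From now on we take $a = c+1$, so that the simplex is reflexive.
In this section, $p$ and $q$ are fixed and $c$ tends to infinity.
For $x \geq 0$, put
$$
 f(x) = (x+1)\log(x+1) - x \log x = \int_x^{x+1} (1 + \log u) \, du ,
$$
where $0 \log 0 = 0$.
The integral shows that $f$ is strictly increasing and strictly concave,
and that
\begin{equation} \label{eq:fbound}
 1 + \log x \leq f(x) \leq 1 + \log(x+1) .
\end{equation}
For each integer $j \geq 0$, we define an affine function of $k$ by
$$
 L_j(k) = (p-k+j) f(j) + (k-j) f(q+j) .
$$
For each integer $k$ with $0 \leq k \leq p$, we set
$$
 \tau(k) = \max_{0 \leq j \leq k} L_j(k) .
$$
An index $j$ at which this maximum is attained is called
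{\it optimal} for $k$.

\begin{theorem} \label{th:growth}
Let $0 \leq k \leq p$.
For the simplices $\Delta(q,p;c+1,c)$, we have
$$
 \lim_{c \rightarrow \infty} \frac{\log E(k)}{c} = \tau(k), \qquad
 \lim_{c \rightarrow \infty} \frac{h_k}{E(k)} = 1 .
$$
\end{theorem}

{\it Proof}\/.
For a fixed integer $x \geq 0$, Stirling's formula gives
$$
 \lim_{c \rightarrow \infty} \frac{1}{c} \log \binom{(c+1)x+c}{c} = f(x).
$$
The terms of (\ref{eq:E}) are positive, and their index set does not
depend on $c$.
Hence $c^{-1}\log E(k)$ tends to the maximum of
$\sum_{i=1}^p f(qm_i+j)$ over this index set.
Since $k \leq p < q$, the index $j$ runs from $0$ to $k$.

By concavity,
$f(qm_i+j) \leq f(j) + m_i (f(q+j) - f(j))$
for every integer $m_i \geq 0$, with equality for $m_i = 0, 1$.
Since $f$ is increasing, we obtain
$$
 \sum_{i=1}^p f(qm_i+j) \leq p f(j) + (k-j)(f(q+j)-f(j)) = L_j(k) .
$$
Equality holds when $k-j$ of the numbers $m_1, \ldots, m_p$ are $1$ and
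all other $m_i$ are $0$.
This choice is possible because $k - j \leq p$.
The first limit follows.

Each $L_j$ has positive slope, so
$\tau(0) < \tau(1) < \cdots < \tau(p)$.
By (\ref{eq:hstar}),
$$
 \frac{h_k}{E(k)}
 = 1 + \sum_{i=1}^k (-1)^i \binom{q+pc}{i} \frac{E(k-i)}{E(k)} .
$$
The binomial coefficients are polynomials in $c$, while the quotients
$E(k-i)/E(k)$ tend to $0$ exponentially.
This gives the second limit.
\QED

\begin{corollary} \label{cor:growth}
Suppose that $1 \leq k \leq p-1$ and
$\tau(k-1) + \tau(k+1) > 2\tau(k)$.
Then both $E(k-1)E(k+1)/E(k)^2$ and $h_{k-1}h_{k+1}/h_k^2$ tend to
infinity as $c \rightarrow \infty$.
\end{corollary}

\begin{example} \rm
Take $q=4$ and $p=3$, so that $T$ is a tetrahedron.
From $e^{f(x)} = (x+1)^{x+1}/x^x$ we obtain
\begin{eqnarray*}
 e^{\tau(1)} &=& \max \{ 5^5/4^4, \ 4^3 \} \ = \ 4^3, \\
 e^{\tau(2)} &=& \max \{ (5^5/4^4)^2, \ 4^2 \cdot 6^6/5^5, \ (27/4)^3 \}
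   \ = \ (27/4)^3, \\
 e^{\tau(3)} &\geq& (5^5/4^4)^3 .
\end{eqnarray*}
Thus $e^{\tau(1)+\tau(3)-2\tau(2)} \geq (3125/2916)^3 > 1$.
For large $c$, the reflexive simplex $\Delta(4,3;c+1,c)$ violates
(A), (B), and (C) at $k=2$.
This is the first index at which a violation can occur.
Indeed, the toric ring of an IDP polytope and its Artinian reduction are
generated in degree one, so $E(2) \leq E(1)^2$ and $h_2 \leq h_1^2$.
\end{example}

\section{Log-Convexity on Long Intervals} \label{sec:long}

The function $\tau$ is convex wherever the constraint $j \leq k$ plays no
role, since it is a maximum of affine functions.
To obtain strict convexity, we must show that the optimal index keeps
changing with $k$.
In this section, we take $q = 4p$ and let $p$ be large.

For $\theta > 0$, define
$$
 \psi(\theta) = \frac{1}{4} + \frac{5}{4}\theta
   - \theta(1+\theta) \log\Big(1+\frac{1}{\theta}\Big) .
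$$
Its derivatives are
\begin{eqnarray*}
 \psi'(\theta) &=& \frac{9}{4}
   - (1+2\theta)\log\Big(1+\frac{1}{\theta}\Big), \\
 \psi''(\theta) &=& \frac{1}{\theta} + \frac{1}{1+\theta}
   - 2\int_\theta^{1+\theta} \frac{du}{u} .
\end{eqnarray*}
We have $\psi'' > 0$ by the convexity of $1/u$, and
$\psi'(1/4) = 9/4 - (3/2)\log 5 < 0$.
Hence $\psi$ is strictly decreasing on $(0, 1/4]$.
Put
$$
 \theta_0 = \frac{1}{15}, \qquad
 \kappa_0 = \psi(\theta_0) = \frac{1}{3} - \frac{16}{225}\log 16
          = 0.136\ldots .
$$
We will use the inequalities
\begin{equation} \label{eq:numbers}
 \theta_0 < \kappa_0 < \frac{1}{4}, \qquad
 -\psi'(\theta_0) = \frac{17}{15}\log 16 - \frac{9}{4}
   = 0.892\ldots < 2 .
\end{equation}

\begin{lemma} \label{lem:local}
Consider a sequence of triples $(p,k,j)$ such that $p \rightarrow \infty$,
$k/q \rightarrow \kappa_0$, and $j$ is optimal for $k$.
Then $j/q \rightarrow \theta_0$.
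\end{lemma}

{\it Proof}\/.
For $0 < \theta \leq \kappa_0$, put
$$
 \Phi(\theta) = \Big(\frac{1}{4} - \kappa_0 + \theta\Big) \log \theta
   + (\kappa_0 - \theta) \log(1+\theta),
$$
and put $\Phi(0) = -\infty$.
Differentiation gives
$\theta(1+\theta)\Phi'(\theta) = \psi(\theta) - \kappa_0$.
Since $\psi$ is strictly decreasing on $(0,\kappa_0]$, the function $\Phi$
attains its maximum only at $\theta_0$.

Let $i$ be a sequence of integers with $0 \leq i \leq k$ and
$i/q \rightarrow \theta$.
We claim that
\begin{equation} \label{eq:limit}
 \frac{L_i(k) - p(1+\log q)}{q} \ \rightarrow \ \Phi(\theta) .
\end{equation}
The left-hand side equals
$$
 \frac{p-k+i}{q} \big( f(i) - 1 - \log q \big)
 + \frac{k-i}{q} \big( f(q+i) - 1 - \log q \big) .
$$
For $\theta > 0$, the claim follows from (\ref{eq:fbound}).
For $\theta = 0$, the second term is bounded.
The first term tends to $-\infty$, because
$(p-k+i)/q \rightarrow 1/4 - \kappa_0 > 0$ and
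$f(i) - 1 - \log q \leq \log((i+1)/q)$.

Now let $\theta$ be a limit point of $j/q$.
Along a subsequence, apply (\ref{eq:limit}) to $i=j$ and to
$i = \lfloor \theta_0 q \rfloor$.
The optimality of $j$ gives $\Phi(\theta) \geq \Phi(\theta_0)$,
and so $\theta = \theta_0$.
\QED

We next locate the points where consecutive lines $L_j$ cross.
Put $\delta(x) = f(x+1) - f(x)$.
Then $\delta(j) > \delta(q+j)$ by strict concavity, and
\begin{eqnarray}
 L_{j+1}(k) - L_j(k)
 &=& (p-k+j)\delta(j) + (k-j)\delta(q+j) \nonumber \\
 & & {} + f(j+1) - f(q+j+1) \nonumber \\
 &=& \big( \delta(j) - \delta(q+j) \big) (b_j - k), \label{eq:cross}
\end{eqnarray}
where
\begin{equation} \label{eq:bj}
 b_j = j + \frac{p\delta(j) + f(j+1) - f(q+j+1)}{\delta(j) - \delta(q+j)} .
\end{equation}

\begin{lemma} \label{lem:spacing}
If $p \rightarrow \infty$ and $j/q \rightarrow \theta_0$, then
$b_{j-1} - b_j \rightarrow -\psi'(\theta_0)$.
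\end{lemma}

{\it Proof}\/.
For $x > 0$ we have $f(x) = \log x + \varphi(1/x)$, where
$\varphi(u) = (1+1/u)\log(1+u)$ is analytic at $u=0$.
With $u = 1/x$, it follows that
$$
 \delta(x) = \log(1+u) + \varphi\Big(\frac{u}{1+u}\Big) - \varphi(u)
 = u\gamma(u),
$$
where $\gamma$ is analytic at $0$ and $\gamma(0) = 1$.
Write $\theta = j/q$ and $s = 1/q$.
Then
$$
 q\delta(j) = \frac{\gamma(s/\theta)}{\theta}, \qquad
 q\delta(q+j) = \frac{\gamma(s/(1+\theta))}{1+\theta},
$$
and $f(q+j+1) - f(j+1)$ is equal to
$$
 \log\frac{1+\theta+s}{\theta+s}
 + \varphi\Big(\frac{s}{1+\theta+s}\Big)
 - \varphi\Big(\frac{s}{\theta+s}\Big) .
$$
Substitute these expressions and $p = q/4$ into (\ref{eq:bj}).
We obtain $b_j = q\, G(j/q, 1/q)$, where $G(\theta,s)$ does not depend on
$p$, is analytic near $(\theta_0,0)$, and satisfies
$$
 G(\theta,0) = \theta + \theta(1+\theta)
 \Big( \frac{1}{4\theta} - \log\frac{1+\theta}{\theta} \Big)
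 = \psi(\theta) .
$$
By the mean value theorem,
$b_j - b_{j-1} = (\partial G/\partial \theta)(\xi, 1/q)$
for some $\xi$ between $(j-1)/q$ and $j/q$.
This tends to $\psi'(\theta_0)$.
\QED

\begin{lemma} \label{lem:convex}
There exist $\eta > 0$ and $p_0$ with the following property.
If $p \geq p_0$ and $k$ is an integer with
$|k/q - \kappa_0| \leq \eta$, then $1 \leq k \leq p-1$ and
$$
 \tau(k-1) + \tau(k+1) > 2\tau(k) .
$$
\end{lemma}

{\it Proof}\/.
Suppose not.
Then there is a sequence of pairs $(p,k)$ with $p \rightarrow \infty$ and
$k/q \rightarrow \kappa_0$ for which the conclusion fails.
By (\ref{eq:numbers}), we may assume that $1 \leq k \leq p-1$.
Thus $\tau(k-1) + \tau(k+1) \leq 2\tau(k)$.

Choose an index $j$ that is optimal for $k$.
Lemma \ref{lem:local} gives $j/q \rightarrow \theta_0$.
Since $0 < \theta_0 < \kappa_0$, we may assume that $1 \leq j \leq k-2$.
As $L_j$ is affine,
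$$
 2\tau(k) = L_j(k-1) + L_j(k+1) \leq \tau(k-1) + \tau(k+1) \leq 2\tau(k) .
$$
Therefore $j$ is optimal for both $k-1$ and $k+1$.
In particular,
$$
 L_{j+1}(k-1) \leq L_j(k-1), \qquad L_{j-1}(k+1) \leq L_j(k+1) .
$$
By (\ref{eq:cross}), these inequalities say that $b_j \leq k-1$ and
$b_{j-1} \geq k+1$.
Hence $b_{j-1} - b_j \geq 2$, which contradicts Lemma \ref{lem:spacing}
and (\ref{eq:numbers}).
\QED

\begin{theorem} \label{th:main}
Let $n$ be a positive integer, and let $C \geq 1$.
There exist a reflexive simplex with a regular unimodular triangulation
and $n$ consecutive positive integers $k$ such that
$$
 E(k-1)E(k+1) > C\, E(k)^2 \quad \mbox{and} \quad
 h_{k-1}h_{k+1} > C\, h_k^2 > 0
$$
for each of these $k$.
\end{theorem}

{\it Proof}\/.
Take $\eta$ and $p_0$ as in Lemma \ref{lem:convex}.
Choose $p \geq p_0$ so large that the interval
$|k/(4p) - \kappa_0| \leq \eta$ contains $n$ consecutive integers.
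By Corollary \ref{cor:growth}, the inequalities hold at all of these
integers for $\Delta(4p,p;c+1,c)$ when $c$ is sufficiently large.
By Theorem \ref{th:simplex}, this simplex is reflexive and has a regular
unimodular triangulation.
\QED

Because our polytopes are simplices, the result can be restated for
quotient singularities.

\begin{corollary}
For every $n$, there are an integer $N$, a finite abelian group
$\Gamma \subset SL(N,\CC)$, and a projective crepant resolution $Y$ of
$\CC^N/\Gamma$ such that the sequence $\dim H^{2k}(Y,\QQ)$ is strictly
log-convex at $n$ consecutive indices.
\end{corollary}

{\it Proof}\/.
Let $\Delta$ be a simplex as in Theorem \ref{th:main}, and let
$N = \dim \Delta + 1$.
The toric variety whose fan consists of the cone over
$\Delta \times \{1\}$ and its faces is $\CC^N/\Gamma$ for a finite
diagonal subgroup $\Gamma$ of $SL(N,\CC)$.
A regular unimodular triangulation of $\Delta$ defines a projective
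crepant toric resolution $Y$.
Batyrev and Dais \cite{bd} proved that, for such a resolution,
$\dim H^{2k}(Y,\QQ)$ is the number of elements of $\Gamma$ of age $k$.
This number is $h_k$, so the claim follows from Theorem \ref{th:main}.
\QED

\end{document}
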